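\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CG}{C_{\mathcal G}}
\newcommand{\sig}{\mathsf{s}}
\newcommand{\noi}{\mathsf{n}}
\newcommand{\ty}{\texttt}
\newcommand{\av}{\overline}

\title{The Minimax Rate of Coordinate-Free Decentralized Optimization With Inexact Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many decentralized optimization methods tolerate additive noise on the links, but it is not known how much of the resulting slowdown is unavoidable. We answer this question for power-limited links and coordinate-free methods, that is, methods that do not use a basis agreed on in advance. This class contains the usual consensus, gradient tracking and primal-dual methods. For $L$-smooth, $\mu$-strongly convex objectives on any strongly connected directed network, the optimal number of rounds to reach a small accuracy $\ep$ is, up to universal constant factors,
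\[
\frac{1}{\mu\ep}\Big(\frac{\sigma_g^2}{n}+\frac{\chi^2}{n\lambda_2}+L\Delta\Res\Big).
\]
Here $\sigma_g^2$ is the gradient variance, $\chi^2$ the data heterogeneity and $\Delta$ the initial gap. The quantities $\lambda_2$ and $\Res$ are the algebraic connectivity and the largest effective resistance of the network, with signal-to-noise ratios as conductances. Thus no such method can remove the effect of heterogeneity or attain the accelerated dependence on $L/\mu$, and the directions of the links do not affect the rate. We also determine the optimal rate for smooth nonconvex objectives.
\end{abstract}

\section{Introduction}
Decentralized optimization goes back to the work of Tsitsiklis, Bertsekas and Athans \cite{tsit}. The $n$ nodes of a network, each talking only to its neighbours, seek to solve
\begin{equation}\label{prob}
\min_{x\in\R^d} f(x):=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
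where only node $i$ can sample gradients of $f_i$. With exact communication the cost of this problem is well understood. For strongly convex objectives with condition number $\kappa=L/\mu$, acceleration gives the optimal dependence $\sqrt\kappa$ \cite{scaman}, and gradient tracking confines the effect of data heterogeneity to a logarithm \cite{dig,kolo}.

Much less is known when the links add noise. Shah and Bollapragada \cite{SB} asked whether the harm done by this noise can be repaired without losing benefits such as independence from heterogeneity. Their method \ty{IC-GT} reaches accuracy $\ep$ in $\tilde{\mathcal O}(1/\ep)$ rounds, which matches the order forced by gradient noise. That comparison does not identify the cost of the links. It leaves open whether exact gradients would allow a faster rate, whether momentum helps, and how the network should enter the bound.

Two conventions are needed to make these questions precise. First, the transmit power must be limited, since otherwise amplification removes the noise. Second, one must decide whether the nodes may quantize in a common basis and protect the bits with error-correcting codes. This essentially replaces the noisy links by reliable digital ones \cite{RS}, and it is not the setting of \cite{SB} or of the literature around it. We exclude only the common basis. The remaining \emph{coordinate-free} methods may be nonlinear and randomized, use unlimited memory, and even exchange scalars without noise.

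In this paper we determine the minimax complexity of these methods on every network, in all problem parameters at once (cf.\ Table \ref{tab}).

\begin{table}[h]
\centering\footnotesize
\caption{Rounds needed for accuracy $\ep$ under communication noise. The earlier results impose no power limit, and in the strongly convex case they measure squared distance. The number $\delta>0$ is arbitrary.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l l l l}
\hline\hline
Reference & Objective & Network & Rounds, as $\ep\to0$\\
\hline
\cite{RTM1} & strongly convex & time-varying & $\mathcal O(\ep^{-2})$\\
\cite{VRA}, \ty{VRA-GT} & strongly convex & directed & $\mathcal O(\ep^{-1-\delta})$\\
\cite{SB}, \ty{IC-GT} & strongly convex & undirected & $\tilde{\mathcal O}(\ep^{-1})$\\
Theorem \ref{main} & strongly convex & directed & $\Theta\big(\frac1{\mu\ep}\big(\frac{\sigma_g^2}{n}+\frac{\chi^2}{n\lambda_2}+L\Delta\Res\big)\big)$\\
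\hline
\cite{RTM2}, \ty{DIMIX} & nonconvex & time-varying & $\mathcal O(\ep^{-6-\delta})$\\
Theorem \ref{nonconvex} & nonconvex & directed & $\Theta\big(\frac{L\Delta}{\ep^4}\big(\frac{\sigma_g^2}{n}+L\Delta\Res\big)\big)$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Related Work}
Averaging over noisy links is studied in \cite{kar,NW}, and optimization in \cite{SN,pu,RTM1,RTM2,VRA,SB,WWC}. These works analyze particular algorithms. Our channel model, notion of power and error criterion follow Saha et al.\ \cite{saha}, who treat nonsmooth objectives and also transmit increments of the iterates. We know of no earlier lower bound that quantifies how link noise interacts with conditioning and heterogeneity. For a single link, the weakness of linear schemes with noisy feedback was shown in \cite{KLW}.

Effective resistance is known to give the error of least squares estimation from relative measurements \cite{BH}, and to govern the steady-state disagreement of linear consensus dynamics \cite{bam}. Our lower bound adapts the slowly varying rotations behind the Mermin--Wagner theorem \cite{MW,pfister}. Related arguments give lower bounds for the synchronization of rotations from fixed measurements \cite{boumal,abbe}. In our setting the algorithm chooses the measurements adaptively.

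Our method uses the estimator of \cite{BH}, the amplification of small residuals from Schalkwijk and Kailath \cite{SK}, and Nesterov's method with stochastic gradients \cite{yuri,lan}.

\subsection{Contributions}
\begin{itemize}
\item[-] We prove a lower bound for all coordinate-free methods, on every network and in every dimension $d\ge2$. Its two communication terms already arise for quadratics with exact gradients and Gaussian link noise. Within this class and at fixed power, it answers the question of \cite{SB} in the negative.
\item[-] We give a method, \ty{ELF-AG}, that matches the bound with no logarithmic loss and needs only finite noise variance. The two bounds differ by a universal factor and by an additive term that depends on the network alone. This term is a large polynomial, which we have not optimized.
\item[-] We prove matching bounds for nonconvex objectives. We also extend the communication lower bound to the linear span model with unrestricted coefficients.
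\end{itemize}
Section \ref{sec:mod} sets up the model and Section \ref{sec:algo} describes the method. Section \ref{sec:conv} proves the main result, Section \ref{sec:ext} gives the two extensions, and Section \ref{sec:fin} lists open questions.

\textit{Notation:} A bar denotes an average over the nodes, as in $\av{bc}=\frac1n\sum_ib_ic_i$. The Euclidean norm is $\|\cdot\|$, and for a random vector $X$ we write $|X|:=(\EX\|X\|^2)^{1/2}$. The letters $c,C$ and the symbols $\mathcal O,\Theta$ in our results involve only universal constants. The symbol $\CG$ denotes a constant that depends only on the weighted network of Section \ref{sec:mod} and may change from line to line.

\section{Preliminaries}\label{sec:mod}
\begin{assumption}[Network]\label{a1}
The directed graph $\mathcal G=(\{1,\dots,n\},\mathcal E)$ is strongly connected, has $n\ge2$ nodes, and has no loops or repeated links.
\end{assumption}
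A link $e$ goes from its tail $e^-$ to its head $e^+$. An undirected edge counts as two links. In round $t=1,\dots,T$, each node may draw one gradient sample at a point of its choice. Then the tail of each link $e$ sends a signal $\sig_{e,t}\in\R^d$, and the head receives $\sig_{e,t}+\noi_{e,t}$. After round $T$, node $i$ outputs a point $\hat x_i$. A method must obey the power limit
\begin{equation}\label{power}
\frac1T\sum_{t=1}^T\EX\|\sig_{e,t}\|^2\le P\qquad\text{for every link }e.
\end{equation}

\begin{assumption}[Link noise]\label{a2}
Given the past, including the signals of round $t$, the vectors $\noi_{e,t}$ have mean zero, are uncorrelated across links, and have second moments at most $\sigma_e^2$, where $\sigma_e>0$.
\end{assumption}
Gaussian channels and probabilistic quantizers that act independently on the links both qualify. This differs from \cite{SB}, where one noise vector is attached to each sender.

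\begin{assumption}[Objectives]\label{a3}
Each $f_i$ is $L$-smooth and $\mu$-strongly convex. The minimizer $x^*$ and the minimum $f^*$ of $f$ satisfy $f(0)-f^*\le\Delta$ and $\frac1n\sum_i\|\nabla f_i(x^*)\|^2\le\chi^2$.
\end{assumption}

\begin{assumption}[Gradient samples]\label{a4}
Given the past and the query points, the samples drawn in a round are unbiased, have variance at most $\sigma_g^2$, and are uncorrelated across nodes.
\end{assumption}

The \emph{memory} of a node is the list of its gradient samples and received vectors, together with any finite number of private, independent $N(0,I_d)$ vectors.

\begin{definition}\label{cf}
A method is \emph{coordinate-free} if every query, signal and output of a node is a linear combination of the vectors in its current memory. The coefficients may be arbitrary measurable functions of a common random seed and of the $n$ Gram matrices of the current memories.
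\end{definition}

\begin{remark}
Started at the origin, decentralized gradient descent, gradient tracking, \ty{IC-GT} and their momentum and normalized variants are coordinate-free. So is any digital protocol in which each node uses a private random basis, since coordinates in such a basis are functions of the node's Gram matrix. Dependence on the Gram matrices of other nodes amounts to a free noiseless channel for scalars. Our method does not use this channel.
\end{remark}

Let $T^*(\ep)$ be the least $T$ for which some coordinate-free method satisfies \eqref{power} and
\[
\max_i\EX f(\hat x_i)-f^*\le\ep
\]
for all noises, objectives and samples allowed by Assumptions \ref{a2}--\ref{a4}. The method may depend on the network and on all the parameters.

\medskip\noindent\textbf{The electrical network.} Give link $e$ the conductance $w_e:=P/\sigma_e^2$. Define the symmetric Laplacian $\Lambda$ by
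\[
\phi^T\Lambda\phi=\sum_ew_e(\phi_{e^-}-\phi_{e^+})^2 ,
\]
and let $\lambda_2>0$ be its second smallest eigenvalue. With $1_i$ the indicator vector of node $i$, the effective resistances are $R_{ij}=(1_i-1_j)^T\Lambda^\dagger(1_i-1_j)$. We put
\begin{equation}\label{V}
\Res:=\max_{i,j}R_{ij},\qquad V:=\frac{\sigma_g^2}{n}+\frac{\chi^2}{n\lambda_2}+L\Delta\Res .
\end{equation}
We use a few standard facts \cite[Chapter 2]{LP}. Every $\phi\in\R^n$ satisfies $(\phi_i-\phi_j)^2\le\Res\,\phi^T\Lambda\phi$. Take the voltage with boundary values $0$ and $1$ at a pair of nodes attaining $\Res$, and exchange the two values if necessary. This gives a vector $\phi^\circ$ and a node $o$ with
\begin{equation}\label{volt}
\phi^\circ\in[0,1]^n,\qquad\phi^\circ_o=0,\qquad\av{\phi^\circ}\ge\tfrac12,\qquad(\phi^\circ)^T\Lambda\phi^\circ=1/\Res .
\end{equation}
Call node $1$ the root. The unit current from $i$ to the root is $\theta^i_e=w_e(\phi_{e^-}-\phi_{e^+})$ with $\phi=\Lambda^\dagger(1_i-1_1)$. Its entries may be negative. For all vectors $a_1,\dots,a_n$,
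\begin{equation}\label{cur}
\sum_e\theta^i_e(a_{e^-}-a_{e^+})=a_i-a_1,\qquad\sum_e\frac{(\theta^i_e)^2}{w_e}=R_{i1}\le\Res .
\end{equation}
For $b_1,\dots,b_n\in\R^d$, the flow $J_e(b):=\frac1n\sum_i\theta^i_eb_i$ has net outflow $b_j/n$ at each node $j\ne1$, and
\begin{equation}\label{energy}
\sum_e\frac{\|J_e(b)\|^2}{w_e}\le\Res\,\av{\|b\|^2},\qquad\qquad
\sum_e\frac{\|J_e(b)\|^2}{w_e}\le\frac{\av{\|b\|^2}}{n\lambda_2}\quad\text{if }\bar b=0 .
\end{equation}
The first bound follows from Cauchy--Schwarz and \eqref{cur}. For the second, each coordinate of $J(b)$ is the current of the voltage $\Lambda^\dagger b/n$, whose energy is $b^T\Lambda^\dagger b/n^2$.

\section{The \ty{ELF-AG} method}\label{sec:algo}
Algorithm \ref{alg} states the Electrical Flow based Accelerated Gradient method (\ty{ELF-AG}). The routines \ty{Gather} and \ty{Anchor} deliver an average to the root, and \ty{Spread} delivers a vector from the root to every node.

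Let $0<\ep\le\Delta$. Put $q=\kappa^{-1/2}$, $\beta=\frac{1-q}{1+q}$ and $\Delta_k=6\Delta(1-q/2)^k$, and let $K$ be the first index with $\Delta_K\le\ep/40$. With $\tau$ the network constant of Lemmas \ref{lem1} and \ref{lem2}, set
\begin{equation}\label{sched}
m_{-1}=\tau+\Big\lceil\frac{25V}{\mu\Delta_K}\Big\rceil,\qquad
m_k=\tau+\Big\lceil25000\Big(\frac{qV}{\mu\Delta_k}+\frac{\Res\sqrt{\Delta_0\Delta_k}}{q\Delta_K}\Big)\Big\rceil .
\end{equation}

\begin{algorithm}[h]
\caption{\ty{ELF-AG}}\label{alg}
\begin{algorithmic}[1]
\STATE $x_{i,0}=0$ for all $i$, and $y_0=0$ at the root
\STATE $h_i=$ mean of $m_{-1}$ gradient samples at $0$, for all $i$
\STATE $\hat h=\ty{Anchor}((h_i)_i;\,m_{-1})$
\FOR{$k=0,\dots,K-1$}
\STATE $g_{i,k}=$ mean of $m_k$ gradient samples at $x_{i,k}$, for all $i$
\STATE $g_k=\hat h+\ty{Gather}\big((g_{i,k}-h_i)_i;\,22\sqrt{V/\Res},\,m_k\big)$
\STATE at the root: $y_{k+1}=x_{1,k}-g_k/L$ and $p_k=y_{k+1}+\beta(y_{k+1}-y_k)-x_{1,k}$
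\STATE $x_{i,k+1}=x_{i,k}+\ty{Spread}\big(p_k;\,13\sqrt{\Delta_k/L},\,m_k\big)_i$, for all $i$
\ENDFOR
\STATE node $i$ outputs $x_{i,K}$
\end{algorithmic}
\end{algorithm}

The routines are built from two operations. To \emph{send} $X$ over $e$ at scale $\rho$, the tail transmits $\sqrt PX/\rho$ for $m$ rounds, and the head multiplies the mean of what it receives by $\rho/\sqrt P$. The power is at most $P$ if $|X|\le\rho$. The error $z_e$ has conditional mean zero, and
\begin{equation}\label{send}
|z_e|^2\le\frac{\rho^2}{w_em}.
\end{equation}
To \emph{relay} up to $n^3$ vectors with $|X|\le\rho$, we move them one at a time along shortest directed paths. Each hop is a send at scale $2\rho$ with $\lfloor m/n^4\rfloor$ repetitions, so the whole relay takes at most $m$ rounds. Where no scale is given below, we use the deterministic bound on $|X|$ proved in the appendices.

\medskip\noindent\textbf{(i) $\ty{Spread}(a;\rho,m)$.}
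\begin{enumerate}
\item Relay $a$ from the root to every other node $i$, which obtains $a_i$. Put $a_1=a$.
\item Send $a_{e^-}$ over each link $e$ at scale $2\rho$. The head forms $r_e=a_{e^-}+z_e-a_{e^+}$.
\item Relay every $r_e$ to every node $i$, which obtains $r_e^i$ and returns $a_i-\sum_e\theta^i_er^i_e$.
\end{enumerate}

\noindent\textbf{(ii) $\ty{Gather}((b_i)_i;\rho,m)$.}
\begin{enumerate}
\item Relay every $b_i$ to every node. The tail of $e$ evaluates $J_e$ on its copies and obtains $\tilde J_e$.
\item Send $\tilde J_e$ over each link $e$. The head obtains $\hat J_e$.
\item Node $j$ forms its balance $B_j=b_j/n-\sum_{e^-=j}\tilde J_e+\sum_{e^+=j}\hat J_e$. The balances with $j\ne1$ are relayed to the root, which adds them to $B_1$ and returns the sum.
\end{enumerate}
In both routines, Step 1 makes errors of order $\CG\rho/\sqrt m$, and these cancel exactly in the result. The vectors relayed in Step 3 are of that same small order, so they can be amplified and add an error of only $\CG\rho/m$. The leading error therefore comes from Step 2, where the direction of a link only changes a sign.

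\medskip\noindent\textbf{(iii) $\ty{Anchor}((h_i)_i;m)$.} This is \ty{Gather} with a scale that adapts to the flow on each link, which is what produces $\chi^2/(n\lambda_2)$ in place of $\chi^2\Res$. Step 2 is replaced by the following.
\begin{enumerate}
\item[2a.] The tail replaces $\tilde J_e$ by its projection onto the ball of radius $S_e=2\sqrt{w_eV}$ about $0$, and sets $k_e=\lceil n\|\tilde J_e\|/S_e\rceil$.
\item[2b.] It sends $(k_e/n)\tilde J_e/\|\tilde J_e\|$ three times at scale $1$. The head lets $\hat k_e\in\{0,\dots,n\}$ be nearest to $n$ times the median of the three norms it obtains.
\item[2c.] The tail sends $X_e=n\tilde J_e/(k_eS_e)$ at scale $1$. The head multiplies the result by $\hat k_eS_e/n$ to get $\hat J_e$.
\end{enumerate}
If $k_e=0$, the vectors sent are zero.

\medskip\noindent\textbf{(iv) Use of increments.} The root spreads its step and not its iterate. The disagreement between nodes is then a slowly moving martingale. We treat it as a drift of the objective, which momentum does not amplify.

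\section{Convergence Analysis}\label{sec:conv}
We first state four lemmas. Three of them serve the upper bound, and the last serves the lower bound.

\subsection*{Preliminaries}
In the first two lemmas, $\tau\ge n\Res$ is a sufficiently large integer that depends only on the weighted network. It is bounded by a fixed polynomial in $n$, $\max_ew_e$ and $\max_ew_e^{-1}$.

\begin{lem}\label{lem1}\emph{[\textbf{Errors of \ty{Spread} and \ty{Gather}}]}
Let Assumptions \ref{a1}--\ref{a2} hold and $m\ge\tau$. Suppose $|a|\le\rho$ and $\frac1n\sum_i|b_i|^2\le\rho^2$. Each routine takes at most $3m$ rounds, and each of its signals has second moment at most $P$. The errors have mean zero given the history before the call, and
\[
|\ty{Spread}(a;\rho,m)_i-a|\le3\rho\sqrt{\Res/m},\qquad|\ty{Gather}(b;\rho,m)-\bar b|\le2\rho\sqrt{\Res/m}.
\]
At the root, \ty{Spread} returns $a$ exactly.
\end{lem}
Appendix I contains the proof.

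\begin{lem}\label{lem2}\emph{[\textbf{Error of \ty{Anchor}}]}
Let Assumptions \ref{a1}--\ref{a4} hold and $m\ge\tau$, and let $h_i$ be the mean of $m$ gradient samples of $f_i$ at $0$. Then \ty{Anchor} takes at most $6m$ rounds, each of its signals has second moment at most $P$, and $|\hat h-\bar h|\le5\sqrt{V/m}$.
\end{lem}
Appendix II contains the proof. The next lemma is the usual estimate for Nesterov's method, written for an arbitrary comparison point.

\begin{lem}\label{lem3}\emph{[\textbf{Descent relation}]}
Let $F$ be $L$-smooth and $\mu$-strongly convex, fix $x,y,x^\circ\in\R^d$, and let $g=\nabla F(x)+\xi$ with $\EX\xi=0$. Put $y'=x-g/L$, $x'=y'+\beta(y'-y)$, $v=x+(x-y)/q$ and $v'=x'+(x'-y')/q$. Then
\[
\EX\Big[F(y')+\frac\mu2\|v'-x^\circ\|^2\Big]\le(1-q)\Big[F(y)+\frac\mu2\|v-x^\circ\|^2\Big]+qF(x^\circ)+\frac{|\xi|^2}{L}.
\]
\end{lem}
Appendix III contains the proof. For the lower bound, we rotate the function of node $i$ by a small angle $\phi_i$. A coordinate-free method can detect this only through the differences of the angles across links. Let $U(\alpha)$ denote the rotation of the plane by the angle $\alpha$.

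\begin{lem}\label{lem4}\emph{[\textbf{Slowly varying rotations are hard to detect}]}
Let $\psi_1,\dots,\psi_n$ be functions on $\R^2$, and let $\phi\in\R^n$ be nonzero with $\phi_o=0$ for some node $o$. Put
\[
\psi_i^\pm(x)=\psi_i(U(\mp\phi_i)x),\qquad\psi^\pm=\frac1n\sum_i\psi_i^\pm,\qquad\ell^\pm=\psi^\pm-\min\psi^\pm .
\]
Suppose both families $(\psi^+_i)$ and $(\psi_i^-)$ satisfy Assumption \ref{a3}, and $\inf(\ell^++\ell^-)>4\ep$. Then in every dimension $d\ge2$,
\[
T^*(\ep)\ge\frac1{12\,\phi^T\Lambda\phi}.
\]
\end{lem}
Appendix IV contains the proof, which uses exact gradients and Gaussian link noise.

\subsection*{Main Result}
\begin{thm}\label{main}\emph{[\textbf{Minimax complexity}]}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $V$ be as in \eqref{V}.
\begin{enumerate}
\item[(a)] For every $d\ge1$ and $0<\ep\le\Delta$, \ty{ELF-AG} obeys \eqref{power} and reaches accuracy $\ep$ at every node in $\mathcal O\big(\frac V{\mu\ep}+\tau\sqrt\kappa\log\frac{2\Delta}\ep\big)$ rounds.
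\item[(b)] For every $d\ge2$ and $0<\ep\le\frac1{240}\min\{\Delta,\chi^2/L\}$,
\[
\frac{V}{1000\,\mu\ep}\le T^*(\ep)\le C\,\frac{V}{\mu\ep}+C\,\frac{\tau^2}{\Res}.
\]
\end{enumerate}
\end{thm}
The additive term in (b) does not depend on $d,L,\mu,\Delta,\chi,\sigma_g$ or $\ep$. Some condition relating $\ep$ to $\chi$ is necessary, because for $\chi=\sigma_g=0$ every node can find $x^*$ alone.

\begin{remark}\textbf{(Data heterogeneity)}
Heterogeneity costs as much as gradient noise of variance $\chi^2/\lambda_2$. This does not contradict \cite{SB}, where the power is unlimited and the first tracking messages are the local gradients themselves.
\end{remark}

\begin{remark}\textbf{(Acceleration and variance reduction)}
The order $1/\ep$ persists when $\sigma_g=0$, so variance reduction cannot restore linear convergence. If $\chi^2\ge L\Delta$, reducing the gap by a factor of $240$ already takes $\kappa\Res/3$ rounds, by \eqref{lb1} below. With exact communication the dependence is $\sqrt\kappa$.
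\end{remark}

\begin{remark}\textbf{(Dependence on the network)}
The matrix $\Lambda$ ignores directions, so all strongly connected orientations of a set of links have the same rate. If all links have signal-to-noise ratio $w$, the orders are as follows.
\begin{center}\upshape
\begin{tabular}{c c c c c}
\hline
 & complete & star, bounded-degree expander & square torus & ring\\
\hline
$w\Res$ & $1/n$ & $1$ & $\log n$ & $n$\\
$w/(n\lambda_2)$ & $1/n^2$ & $1/n$ & $1$ & $n$\\
\hline
\end{tabular}
\end{center}
On graphs of bounded degree $w\Res$ is bounded below, so there is no linear speedup in $n$ at a fixed signal-to-noise ratio.
\end{remark}

\begin{remark}\textbf{(Comparison with \ty{IC-GT})}
Consider a ring with link variance $\sigma_c^2$. Once the step size is large enough to reduce the initial error, the bound of \cite{SB} on the squared distance contains a term of order at least $\kappa^2n^4\sigma_c^2/T$. Let $\chi^2\le L\Delta$, and let $P=2\Delta/\mu$, the worst-case power needed to send $x^*$ unscaled. For large $T$, the corresponding term from Theorem \ref{main} is $\mathcal O(\kappa n\sigma_c^2/T)$.
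\end{remark}

\subsubsection*{Proof of Theorem \ref{main}: upper bounds}
\textbf{Step (i): A drifting objective.} Let $\eta=\hat h-\bar h$. Lemma \ref{lem2} and \eqref{sched} give $|\eta|^2\le\mu\Delta_K$. Let $x^\circ$ minimize $f+\langle\eta,\cdot\rangle$, and put
\[
\tilde f_i(x)=f_i(x)-f_i(x^\circ)-\langle\nabla f_i(x^\circ),x-x^\circ\rangle\ge0,\qquad\tilde f=\frac1n\sum_i\tilde f_i .
\]
Then $\nabla\tilde f=\nabla f+\eta$, so $\tilde f(x)=f(x)-f^*+\langle\eta,x-x^*\rangle+\tilde f(x^*)$. Strong convexity gives $\tilde f(x^*)\le\frac{\|\eta\|^2}{2\mu}$ and $\langle\eta,x-x^*\rangle\le\frac{\|\eta\|^2}{2\mu}+f(x)-f^*$. The roles of $\tilde f$ and $f-f^*$ are symmetric, and hence
\begin{equation}\label{tilt}
\tilde f\le2(f-f^*)+\|\eta\|^2/\mu,\qquad f-f^*\le2\tilde f+\|\eta\|^2/\mu .
\end{equation}
In particular $\EX\tilde f(0)\le3\Delta$. Write $x_k=x_{1,k}$, $u_{i,k}=x_{i,k}-x_k$ and $v_k=x_k+(x_k-y_k)/q$, and define
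\[
F_k(x)=\frac1n\sum_i\tilde f_i(x+u_{i,k}),\qquad\Phi_k=F_k(y_k)+\frac\mu2\|v_k-x^\circ\|^2 .
\]
The function $F_k$ is nonnegative, $L$-smooth and $\mu$-strongly convex. The vector $\xi_k:=g_k-\nabla F_k(x_k)$ is the average sampling error of iteration $k$ plus the error of \ty{Gather}. It has mean zero given the history before that iteration. We use that every nonnegative $L$-smooth $F$ satisfies
\begin{equation}\label{smooth}
\|\nabla F\|^2\le2LF,\qquad F(x)\le2F(y)+L\|x-y\|^2 .
\end{equation}

\textbf{Step (ii): Induction.} We claim that for all $k\le K$ and all $i$,
\begin{equation}\label{ind}
\EX\Phi_k\le\Delta_k,\qquad L|u_{i,k}|^2\le\frac{q\Delta_K}{16}\sum_{j=0}^{k-1}\sqrt{\Delta_j/\Delta_0}\le\frac{\Delta_K}4 .
\end{equation}
The last inequality follows from $\sum_{j\ge0}(1-q/2)^{j/2}\le4/q$. The claim holds for $k=0$ because $\Phi_0\le2\tilde f(0)$.

Assume \eqref{ind} for $k$. We have $\|x_k-y_k\|\le q\|v_k-y_k\|$ and $v_k-y_k=(v_k-x^\circ)-(y_k+u_{i,k}-x^\circ)+u_{i,k}$. Averaging over $i$ and using $\tilde f_i(x)\ge\frac\mu2\|x-x^\circ\|^2$ gives
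\[
L\|x_k-y_k\|^2\le6\Phi_k+\frac{3\mu}n\sum_i\|u_{i,k}\|^2 .
\]
Together with \eqref{smooth}, this yields
\begin{equation}\label{aux}
L|x_k-y_k|^2\le7\Delta_k,\qquad\EX F_k(x_k)\le9\Delta_k .
\end{equation}

Now let $k<K$. The input $g_{i,k}-h_i$ of \ty{Gather} equals $\nabla\tilde f_i(x_{i,k})-\nabla\tilde f_i(0)$ plus two sampling errors. Each of these has variance at most $\sigma_g^2/\tau\le\sigma_g^2/(n\Res)$. By \eqref{smooth} and \eqref{aux},
\[
\frac1n\sum_i|g_{i,k}-h_i|^2\le4\Big(18L\Delta_k+6L\Delta+\frac{2\sigma_g^2}{n\Res}\Big)\le\frac{456V}{\Res}.
\]
So Lemma \ref{lem1} applies at the scale in line 6. It gives $|\xi_k|\le45\sqrt{V/m_k}$, and then \eqref{sched} gives $|\xi_k|^2\le qL\Delta_k/4$.

It follows that $|g_k|^2\le19L\Delta_k$. Since $p_k=\beta(x_k-y_k)-(1+\beta)g_k/L$, we get $L|p_k|^2\le(14+152)\Delta_k$. So Lemma \ref{lem1} also applies at the scale in line 8. The increments $u_{i,k+1}-u_{i,k}$ have mean zero given the history before line 8, and
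\[
L|u_{i,k+1}-u_{i,k}|^2\le\frac{1521\,\Res\Delta_k}{m_k}\le\frac{q\Delta_K}{16}\sqrt{\Delta_k/\Delta_0}.
\]
By orthogonality of martingale increments, the second part of \eqref{ind} holds for $k+1$.

The point $y_{k+1}$ is fixed before line 8. The linear term in the smoothness inequality therefore has mean zero, and
\begin{equation}\label{drift}
\EX F_{k+1}(y_{k+1})\le\EX F_k(y_{k+1})+\frac L2\max_i|u_{i,k+1}-u_{i,k}|^2 .
\end{equation}
Also $\EX F_k(x^\circ)\le\frac L2\max_i|u_{i,k}|^2\le\Delta_K/8$. Applying Lemma \ref{lem3} to $F_k$ conditionally, and then \eqref{drift}, we obtain
\[
\EX\Phi_{k+1}\le\Big(1-q+\frac q8+\frac q4+\frac q{32}\Big)\Delta_k\le\Delta_{k+1}.
\]
This proves \eqref{ind}. Every call met the hypotheses of Lemma \ref{lem1} or \ref{lem2}, so \eqref{power} holds.

\textbf{Step (iii): Accuracy and cost.} By \eqref{smooth}, $\tilde f_j(x_{i,K})\le2\tilde f_j(x_{j,K})+L\|u_{i,K}-u_{j,K}\|^2$. Averaging over $j$ and using \eqref{ind} and \eqref{aux} gives $\EX\tilde f(x_{i,K})\le19\Delta_K$. By \eqref{tilt}, $\EX f(x_{i,K})-f^*\le39\Delta_K\le\ep$.

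The method is coordinate-free and uses at most $7\sum_{k=-1}^{K-1}m_k$ rounds. We have $\Delta_K\ge\ep/80$, $K=\mathcal O(\sqrt\kappa\log(2\Delta/\ep))$, and
\[
\sum_{k=0}^{K-1}\frac{qV}{\mu\Delta_k}\le\frac{2V}{\mu\Delta_K},\qquad
\sum_{k=0}^{K-1}\frac{\Res\sqrt{\Delta_0\Delta_k}}{q\Delta_K}\le\frac{24L\Delta\Res}{\mu\Delta_K}.
\]
This proves (a). Finally, $\tau K\le C\tau\sqrt{\kappa\Delta/\ep}\le C(\kappa\Delta\Res/\ep+\tau^2/\Res)$, which gives the upper bound in (b).

\subsubsection*{Proof of Theorem \ref{main}: lower bound}
We treat the three terms of $V$ in turn. We write $c_i=\cos\phi_i$ and $s_i=\sin\phi_i$, and $x=(x_1,x_2)$ is a point of the plane.

\textbf{Step (iv): The resistance term.} Let $r=\sqrt{2\Delta/\mu}$, and let $\delta>0$ satisfy $\kappa\delta^2\le1/4$. Take $\phi=\delta\phi^\circ$ with $\phi^\circ$ from \eqref{volt}, and
\begin{equation}\label{valley}
\psi_i(x)=\frac\mu2(x_1-r)^2+\frac L2x_2^2\qquad\text{for all }i .
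\end{equation}
Each $\psi_i^\pm$ has minimum value $0$ and equals $\Delta$ at the origin. Its minimizer lies within $r\delta$ of $(r,0)$, so $\min\psi^\pm\le\kappa\Delta\delta^2$. By \eqref{smooth}, the heterogeneity of either family is at most $2L\kappa\Delta\delta^2$.

Expanding the squares gives $\psi^\pm=S\pm A$, where
\begin{align*}
S(x)&=\tfrac12\big(\mu\av{c^2}+L\av{s^2}\big)x_1^2-\mu r\bar c\,x_1+\tfrac12\big(\mu\av{s^2}+L\av{c^2}\big)x_2^2+\Delta,\\
A(x)&=-x_2\big((L-\mu)\av{sc}\,x_1+\mu r\bar s\big).
\end{align*}
Since $0\le\phi_i\le\delta\le\frac12$ and $\bar\phi\ge\delta/2$, we have $c_i\ge\frac78$, $s_i\ge0$ and $\bar s\ge0.47\delta$. Also $\mu\av{c^2}+L\av{s^2}\le\frac54\mu$. Therefore
\begin{equation}\label{dich}
\partial_1S(x)\le-\frac{\mu r}4\quad\text{if }x_1\le\frac r2,\qquad\quad
|\partial_2A(x)|\ge\frac7{16}Lr\bar s\ge\frac{Lr\delta}5\quad\text{if }x_1\ge\frac r2 .
\end{equation}
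The sum $\ell^++\ell^-$ is smallest at the minimizer of $S$. At that point $x_1>r/2$ by \eqref{dich}, and $\nabla\psi^\pm=\pm\nabla A$. Using $\ell^\pm\ge\|\nabla\psi^\pm\|^2/(2L)$, we get $\inf(\ell^++\ell^-)\ge\frac2{25}\kappa\Delta\delta^2$.

Choose $\delta$ so that $\kappa\Delta\delta^2=60\ep$. The assumed range of $\ep$ ensures that $\kappa\delta^2\le1/4$ and that the heterogeneity is at most $\chi^2$. Lemma \ref{lem4} gives
\begin{equation}\label{lb1}
T^*(\ep)\ge\frac{\Res}{12\delta^2}=\frac{L\Delta\Res}{720\mu\ep}\ge\frac\Res3 .
\end{equation}

\textbf{Step (v): The heterogeneity term.} Let $b\in\R^n$ be an eigenvector of $\Lambda$ for $\lambda_2$, so that $\bar b=0$, scaled to have $\av{b^2}=\chi^2$. Take
\[
\psi_i(x)=\frac\mu2\|x\|^2-b_ix_1,\qquad\phi_i=\alpha(b_i-b_1),\qquad\alpha=\sqrt{20\mu\ep}/\chi^2 .
\]
Then $\phi^T\Lambda\phi=20\mu\ep n\lambda_2/\chi^2$. We claim that
\begin{equation}\label{lb2}
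T^*(\ep)\ge\frac1{12\,\phi^T\Lambda\phi}=\frac{\chi^2}{240\,n\lambda_2\mu\ep}.
\end{equation}
If $\phi^T\Lambda\phi>1/\Res$, this follows from \eqref{lb1}. Otherwise $|\phi_i|=|\phi_i-\phi_1|\le1$ for all $i$.

The minimizer of $\psi^\pm$ is $(\av{bc},\pm\av{bs})/\mu$. The heterogeneity is the variance of the vectors $b_i(c_i,\pm s_i)$, which is at most $\chi^2$. Since $\bar b=0$,
\[
(\av{bc},\av{bs})=\frac1n\sum_ib_i\,(\cos\phi_i-\cos\bar\phi,\ \sin\phi_i-\sin\bar\phi),\qquad\text{where }\phi_i-\bar\phi=\alpha b_i .
\]
This vector has norm at most $\alpha\chi^2$, so the initial gap is at most $10\ep\le\Delta$. By the mean value theorem, $\av{bs}\ge\cos(1)\,\alpha\chi^2\ge\alpha\chi^2/2$. Hence $\ell^++\ell^-\ge(\av{bs})^2/\mu\ge5\ep$, and Lemma \ref{lem4} with $o=1$ proves \eqref{lb2}.

\textbf{Step (vi): The sampling term.} This is the classical two-point argument. Let $\sigma_g>0$, fix a unit vector $a$, and let $\mu\delta^2=5\ep$. Give all nodes the function $\frac\mu2\|x-\delta a\|^2$, or give them all $\frac\mu2\|x+\delta a\|^2$. Add independent noise $N(0,\sigma_g^2)\,a$ to each gradient.

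The two gaps sum to at least $5\ep$ at every point. There are at most $nT$ samples, so the two laws of the run have Kullback--Leibler divergence at most $10nT\mu\ep/\sigma_g^2$. If this is at most $\frac12$, their total variation distance is at most $\frac12$, and one of the expected gaps is at least $5\ep/4$. Thus $T^*(\ep)\ge\sigma_g^2/(20n\mu\ep)$.

Combining this with \eqref{lb1} and \eqref{lb2} gives $V/(\mu\ep)\le(20+240+720)\,T^*(\ep)$.\qed

\section{Extensions}\label{sec:ext}
\subsection*{Nonconvex objectives}
Replace Assumption \ref{a3} by the requirement that each $f_i$ is $L$-smooth and $\frac1n\sum_i(f_i(0)-\inf f_i)\le\Delta$. Define $T^*_{\rm nc}(\ep)$ as before, with the criterion $\max_i\EX\|\nabla f(\hat x_i)\|\le\ep$. Put $V'=\sigma_g^2/n+L\Delta\Res$.

\begin{thm}\label{nonconvex}\emph{[\textbf{Minimax complexity, nonconvex case}]}
If $0<\ep^2\le cL\Delta$ and $d$ is large enough in terms of $L\Delta/\ep^2$ and $\sigma_g/\ep$, then
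\[
c\,\frac{L\Delta V'}{\ep^4}\le T^*_{\rm nc}(\ep)\le C\,\frac{L\Delta V'}{\ep^4}+C\,\frac{\tau^2}\Res .
\]
The upper bound holds for all $d$, and the bound $T^*_{\rm nc}(\ep)\ge cL^2\Delta^2\Res/\ep^4$ holds for all $d\ge2$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $\gamma=\ep/(8L)$, $K=\lceil\Delta/(L\gamma^2)\rceil\le2\Delta/(L\gamma^2)$ and $m=\tau+\lceil81V'/(L\gamma)^2\rceil$. Then $m\ge9\Res K$. Run Algorithm \ref{alg} without lines 2--3, with $h_i=\hat h=0$, $m_k=m$ and $p_k=-\gamma g_k/\|g_k\|$ (zero if $g_k=0$). Use the scale $4\sqrt{V'/\Res}$ in \ty{Gather} and $\gamma$ in \ty{Spread}. Node $i$ outputs $x_{i,k}$ for a uniformly random $k<K$.

Define $x_k$ and $u_{i,k}$ as before, and put
\[
F_k(x)=\frac1n\sum_i\big(f_i(x+u_{i,k})-\inf f_i\big),\qquad\xi_k=g_k-\nabla F_k(x_k).
\]
Lemma \ref{lem1} gives $|u_{i,k+1}-u_{i,k}|^2\le\gamma^2/K$, and so $|u_{i,k}|\le\gamma$.

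Suppose $\EX F_k(x_k)\le7\Delta$. Then \eqref{smooth} gives $\frac1n\sum_i|g_{i,k}|^2\le14L\Delta+\sigma_g^2/m\le14V'/\Res$. So Lemma \ref{lem1} applies to \ty{Gather}, and $|\xi_k|\le9\sqrt{V'/m}\le L\gamma$. We have $\langle\nabla F_k(x_k),p_k\rangle\le-\gamma\|\nabla F_k(x_k)\|+2\gamma\|\xi_k\|$. Smoothness and the argument for \eqref{drift} now give
\[
\EX F_{k+1}(x_{k+1})\le\EX F_k(x_k)-\gamma\EX\|\nabla F_k(x_k)\|+3L\gamma^2 .
\]
Since $F_0(0)\le\Delta$ and $3KL\gamma^2\le6\Delta$, the supposition holds for all $k\le K$ by induction. Summing gives $\frac1K\sum_{k<K}\EX\|\nabla F_k(x_k)\|\le4L\gamma$. Also $\EX\|\nabla f(x_{i,k})-\nabla F_k(x_k)\|\le2L\gamma$, so the accuracy is $6L\gamma\le\ep$. The method uses at most $7Km$ rounds, and $\tau K\le\Res K^2+\tau^2/\Res$.

\emph{Lower bound.} As shown in Appendix IV, Lemma \ref{lem4} also holds for $T^*_{\rm nc}$ with $\ell^\pm=\|\nabla\psi^\pm\|$. Use \eqref{valley} with $\mu=250\ep^2/\Delta\le L$ and $\delta=1/(2\kappa)$. By \eqref{dich},
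\[
\ell^++\ell^-\ge2\max\{\|\nabla S\|,\|\nabla A\|\}\ge\mu r/5=\sqrt{20}\,\ep .
\]
Hence $T^*_{\rm nc}(\ep)\ge\Res\kappa^2/3$, where $\kappa=L\Delta/(250\ep^2)$.

For the sampling term we use \cite[Theorem 3]{arj}. It concerns $L$-smooth functions with initial gap at most $\Delta$ and unbiased gradients of variance at most $\sigma_g^2$. For $\ep^2\le cL\Delta$ and in sufficiently high dimension, it shows that every randomized algorithm needs $c(L\Delta\sigma_g^2\ep^{-4}+L\Delta\ep^{-2})$ queries in the worst case to reach $\EX\|\nabla f\|\le\ep$. When all $f_i$ are equal, one machine can simulate the network and query its output with $nT+1$ queries. After decreasing the constant in the range of $\ep$, this gives $T^*_{\rm nc}(\ep)\ge cL\Delta\sigma_g^2/(n\ep^4)$.
\end{proof}

\subsection*{Linear span methods}
The lower bounds of \cite{scaman} let a node use any vector in the span of its memory. Accordingly, a \emph{span method} is a method as in Definition \ref{cf}, without the Gaussian vectors, whose coefficients may depend arbitrarily on the past and on $f_1,\dots,f_n$.

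\begin{thm}\emph{[\textbf{Lower bound for span methods}]}
Let $\Delta,\chi>0$. Suppose a $T$-round span method obeys \eqref{power} and reaches accuracy $\ep$ under Assumptions \ref{a1}--\ref{a4} in a dimension $d\ge n+1+|\mathcal E|T$. Then
\[
T\ge\frac1{22\mu\ep}\Big(\frac{\chi^2}{n\lambda_2}+L\Delta\Res\Big)-T_0,
\]
where $T_0$ does not depend on $\ep$, $T$ or $d$.
\end{thm}

\begin{proof}
Choose orthonormal vectors $a$, $a_i'$ and $a'_{e,t}$. Let the gradients be exact, and let $\noi_{e,t}=\pm\sigma_ea'_{e,t}$ with independent fair signs. Put $a_i=b_ia+\delta a_i'$ for scalars $b_i$ and $\delta>0$. Suppose that $\nabla f_i(x)\in\operatorname{span}\{x,a_i\}$ and $x^*=\nu\av{a}$, where $\av a=\frac1n\sum_ia_i$.

Given $\phi$ with $\phi_o=0$, define a random vector $Z$ in the span of the primed vectors by
\[
\langle Z,a_i'\rangle=\phi_ib_i/\delta,\qquad\langle Z,\noi_{e,t}\rangle=(\phi_{e^+}-\phi_{e^-})\langle a,\sig_{e,t}\rangle .
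\]
The subspace $W_i=\{x:\langle Z,x\rangle=\phi_i\langle a,x\rangle\}$ contains $a_i$. If $\sig_{e,t}\in W_{e^-}$, then $\sig_{e,t}+\noi_{e,t}\in W_{e^+}$. By induction, the memory of node $i$ stays in $W_i$. Hence $\langle Z,x^*-\hat x_o\rangle=\nu\av{\phi b}$.

By \eqref{power}, $|Z|^2\le M+T\phi^T\Lambda\phi$ with $M=\sum_i\phi_i^2b_i^2/\delta^2$. Let $\Pi$ be the projection onto $a^\perp$. Since $Z\perp a$, Cauchy--Schwarz gives
\begin{equation}\label{span}
|\Pi(\hat x_o-x^*)|^2\ge\frac{(\nu\av{\phi b})^2}{M+T\phi^T\Lambda\phi}.
\end{equation}

First take $f_i(x)=\frac\mu2\|x\|^2-\langle a_i,x\rangle$, where $b$ is an eigenvector for $\lambda_2$ with $\av{b^2}=\chi^2/2$, and let $\phi_i=b_i-b_1$. Assumption \ref{a3} holds for a small fixed $\delta$, and $\nu=1/\mu$. Then \eqref{span} gives $T\ge\chi^2/(4n\lambda_2\mu\ep)-T_0$.

Next take $b_i=\sqrt{1-\delta^2}$, $\phi=\phi^\circ$, $r=\sqrt{2\Delta/\mu}$ and
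\[
f_i(x)=\frac\mu2(\langle a_i,x\rangle-r)^2+\frac L2\big(\|x\|^2-\langle a_i,x\rangle^2\big).
\]
Since $\langle a_i,\av a\rangle$ does not depend on $i$, the vector $\av a$ is an eigenvector of $\nabla^2f$, and $x^*=\nu\av a$ for some $\nu$. As $\delta\to0$, uniformly in $d$, we have $\nu\to r$ and $\nabla^2f\to\mu aa^T+L\Pi$, and the heterogeneity tends to $0$. So for a small fixed $\delta$, Assumption \ref{a3} holds, $\nabla^2f\succeq\frac L2\Pi$ and $\nu\av{\phi b}\ge r/3$. Then \eqref{span} gives $T\ge L\Delta\Res/(18\mu\ep)-T_0$. The two bounds together prove the claim.
\end{proof}

\section{Final Remarks}\label{sec:fin}
We determined the optimal rate of coordinate-free decentralized optimization over noisy, power-limited links, for strongly convex and for nonconvex objectives. In the strongly convex case, the links act like additional gradient noise of variance $\chi^2/(n\lambda_2)+L\Delta\Res$ on a single machine.

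Several questions remain. Our bounds match only once the main term exceeds $\tau^2/\Res$, and we do not know the smallest possible additive term. \ty{ELF-AG} is designed to attain the rate, and it needs to know the network and the problem parameters. It would be useful to reach the same rate with a single-loop method that uses only local weights. Time-varying networks are also open.

\section*{Appendix I: Proof of Lemma \ref{lem1}}
\begin{proof}
Each constant $\CG$ in this appendix and the next is polynomially bounded in $n$, $\max_ew_e$ and $\max_ew_e^{-1}$, as are $\Res$, $\Res^{-1}$, $\lambda_2$ and $|\theta^i_e|\le\sqrt{w_e\Res}$. We choose $\tau$ so that the finitely many conditions of the form $m\ge\CG$ below all hold.

\emph{Relays.} A path has fewer than $n$ hops. By \eqref{send}, the error accumulated by a relayed vector with $|X|\le\rho$ is at most $\CG\rho/\sqrt m$ in the norm $|\cdot|$. For $m\ge\tau$ this is at most $\rho$, so the scale $2\rho$ is valid on every hop.

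\emph{Spread.} Step 1 gives $|a_i-a|\le\CG\rho/\sqrt m\le\rho$, so the scale $2\rho$ is valid in Step 2. Then $|z_e|^2\le4\rho^2/(w_em)$ and $|r_e|\le\CG\rho/\sqrt m$. Relaying at this scale gives $|r^i_e-r_e|\le\CG\rho/m$. By \eqref{cur}, node $i$ returns
\[
a-\sum_e\theta^i_ez_e-\sum_e\theta^i_e(r_e^i-r_e).
\]
The $z_e$ are uncorrelated. By \eqref{cur} again, the error is at most $2\rho\sqrt{\Res/m}+\CG\rho/m\le3\rho\sqrt{\Res/m}$. It vanishes at the root because $\theta^1=0$.

\emph{Gather.} Since $|b_i|\le\sqrt n\rho$, Step 1 gives $|\tilde J_e-J_e(b)|\le\CG\rho/\sqrt m$. By Cauchy--Schwarz,
\[
|\tilde J_e|\le\rho_e:=\rho\Big(\frac1n\sum_i(\theta_e^i)^2\Big)^{1/2}+\frac{\CG\rho}{\sqrt m}.
\]
Step 2 uses the scale $\rho_e$, so $\hat J_e=\tilde J_e+z_e$ with $|z_e|^2\le\rho_e^2/(w_em)$. Each $\tilde J_e$ is subtracted at one node and added at another, and therefore
\begin{equation}\label{bal}
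\sum_jB_j=\bar b+\sum_e(\hat J_e-\tilde J_e).
\end{equation}
The $z_e$ are uncorrelated, so \eqref{cur} gives $|\sum_ez_e|\le\rho\sqrt{\Res/m}+\CG\rho/m$. The exact flow has net outflow $b_j/n$ at $j\ne1$, so $|B_j|\le\CG\rho/\sqrt m$ at these nodes. Relaying their balances adds an error of at most $\CG\rho/m$. The total is at most $2\rho\sqrt{\Res/m}$.

Each of the three steps takes at most $m$ rounds. In both routines the error is a linear combination, with deterministic coefficients, of the link noises during the call. It therefore has conditional mean zero.
\end{proof}

\section*{Appendix II: Proof of Lemma \ref{lem2}}
\begin{proof}
Let $b_i=\nabla f_i(0)$ and $J_e=J_e(b)$. The vectors $\nabla f_i(x^*)$ have mean zero. By \cite[Theorem 2.1.5]{yuri}, $\frac1n\sum_i\|b_i-\nabla f_i(x^*)\|^2\le2L\Delta$. Applying \eqref{energy} to these two parts of $b$ gives
\begin{equation}\label{en2}
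\Big(\sum_e\frac{\|J_e\|^2}{w_e}\Big)^{1/2}\le\frac\chi{\sqrt{n\lambda_2}}+\sqrt{2L\Delta\Res}\le2\sqrt V .
\end{equation}
In particular $\|J_e\|\le S_e$. By \eqref{V}, $|h_i|\le\CG\sqrt V$ and $|h_i-b_i|\le\CG\sqrt{V/m}$. So Step 1 gives $|\tilde J_e-J_e|\le\CG\sqrt{V/m}$. The projection in Step 2a preserves this bound, because the ball contains $J_e$. All vectors sent in Steps 2b and 2c have norm at most $1$.

Call a send in Step 2b bad if its error has norm at least $1/(2n)$. Given the past, this has probability at most $4n^2/(w_em)$. The event $\hat k_e\ne k_e$ requires two bad sends, so its probability is at most $\CG/m^2$.

Let $z_e$ be the error of the send in Step 2c. Then
\[
\hat J_e-\tilde J_e=(\hat k_e-k_e)\frac{S_e}nX_e+\frac{\hat k_eS_e}nz_e .
\]
The first term has norm at most $S_e$ and vanishes when $\hat k_e=k_e$. It is therefore at most $\CG\sqrt V/m$ in the norm $|\cdot|$. In the second term,
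\[
\Big|\frac{\hat k_eS_e}n\Big|\le\|J_e\|+\frac{S_e}n+\CG\sqrt{V/m}.
\]
All $\hat k_e$ are fixed before Step 2c, so the second terms are uncorrelated across links. We also have $\sum_eS_e^2/(n^2w_e)\le4V$, since there are at most $n^2$ links. The conditional form of \eqref{send} and \eqref{en2} now give
\[
\Big|\sum_e(\hat J_e-\tilde J_e)\Big|\le4\sqrt{V/m}+\CG\sqrt V/m .
\]
Identity \eqref{bal} holds with $\bar h$ in place of $\bar b$. As before, $|B_j|\le\CG\sqrt{V/m}$ for $j\ne1$, so the last relay adds at most $\CG\sqrt V/m$. The total error is at most $5\sqrt{V/m}$ for $m\ge\tau$. The two relays and four sends take at most $6m$ rounds.
\end{proof}

\section*{Appendix III: Proof of Lemma \ref{lem3}}
\begin{proof}
Write $G=\nabla F(x)$ and $\hat v=(1-q)v+qx$. The definitions give $q\hat v=x-(1-q)y$ and $qv'=y'-(1-q)y$. Hence $v'=\hat v-(q/\mu)g$. By smoothness and $q^2/\mu=1/L$,
\begin{align*}
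\EX F(y')&\le F(x)-\frac{\|G\|^2}L+\frac{\|G\|^2+|\xi|^2}{2L},\\
\frac\mu2\EX\|v'-x^\circ\|^2&=\frac\mu2\|\hat v-x^\circ\|^2-q\langle G,\hat v-x^\circ\rangle+\frac{\|G\|^2+|\xi|^2}{2L}.
\end{align*}
We have $q(\hat v-x^\circ)=(1-q)(x-y)+q(x-x^\circ)$ and $\|\hat v-x^\circ\|^2\le(1-q)\|v-x^\circ\|^2+q\|x-x^\circ\|^2$. The sum of the two right-hand sides is thus at most
\begin{multline*}
(1-q)\Big[F(x)+\langle G,y-x\rangle+\frac\mu2\|v-x^\circ\|^2\Big]\\
+q\Big[F(x)+\langle G,x^\circ-x\rangle+\frac\mu2\|x-x^\circ\|^2\Big]+\frac{|\xi|^2}L .
\end{multline*}
Convexity in the first bracket and strong convexity in the second finish the proof.
\end{proof}

\section*{Appendix IV: Proof of Lemma \ref{lem4}}
\begin{proof}
\textbf{Step (i): The instances.} Let $N=\lfloor d/2\rfloor\ge d/3$, and split the first $2N$ coordinates of $x\in\R^d$ into planar blocks $x^{(1)},\dots,x^{(N)}$. For $\omega\in\{+,-\}^N$, put
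\[
f_i^\omega(x)=\frac1N\sum_{k=1}^N\psi_i^{\omega_k}\big(\sqrt Nx^{(k)}\big).
\]
If $d$ is odd, add $\frac\mu2x_d^2$. These functions are $L$-smooth and $\mu$-strongly convex. Their initial gap and heterogeneity are averages of the planar ones, so Assumption \ref{a3} holds. The optimality gap at $x$ is at least
\begin{equation}\label{loss}
\frac1N\sum_k\ell^{\omega_k}\big(\sqrt Nx^{(k)}\big).
\end{equation}
Let the gradients be exact, and let the $\noi_{e,t}\sim N(0,\sigma_e^2I_d/d)$ be independent.

Let $U_i^\omega$ rotate block $k$ by the angle $\omega_k\phi_i$, for each $k$, and fix the last coordinate if $d$ is odd. Then $f_i^\omega(x)=f_i^0((U_i^\omega)^Tx)$ for a function $f_i^0$ that does not depend on $\omega$.

\textbf{Step (ii): Local coordinates.} Run a $T$-round coordinate-free method that obeys \eqref{power} on instance $\omega$. Multiply every vector held or produced by node $i$ by $(U_i^\omega)^T$. Call the result, together with the seed, the \emph{local history}, and denote its law by $\mathbb P_\omega$.

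This transformation preserves each of the $n$ Gram matrices and commutes with linear combinations. Hence the local queries, signals and outputs are functions of the local past that do not depend on $\omega$. The private vectors remain standard Gaussian. The local answer to a local query $x$ is $\nabla f^0_i(x)$.

Only the received vectors remain. If the local signal on $e$ is $\tilde\sig_{e,t}$, then the local received vector is conditionally Gaussian, with covariance $\sigma_e^2I_d/d$ and mean $(U^\omega_{e^+})^TU^\omega_{e^-}\tilde\sig_{e,t}$. Block $k$ of this mean is
\[
U\big(\omega_k(\phi_{e^-}-\phi_{e^+})\big)\,\tilde\sig_{e,t}^{(k)} .
\]
Let $\omega^k$ be $\omega$ with sign $k$ reversed. For a given local past, the means under $\omega$ and $\omega^k$ differ only in block $k$, and by at most $2|\phi_{e^-}-\phi_{e^+}|\,\|\tilde\sig^{(k)}_{e,t}\|$. The chain rule for divergence and \eqref{power} give, for every $\omega$,
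\[
\frac1N\sum_k\mathrm{KL}(\mathbb P_\omega\,\|\,\mathbb P_{\omega^k})
\le\frac1N\sum_{e,t}\frac{2d}{\sigma_e^2}(\phi_{e^-}-\phi_{e^+})^2\,\EX_\omega\|\sig_{e,t}\|^2
\le6T\phi^T\Lambda\phi .
\]

\textbf{Step (iii): Testing.} We finish with Assouad's argument \cite[Chapter 2]{tsy}. Suppose $T\le1/(12\phi^T\Lambda\phi)$. By the inequalities of Pinsker and Jensen, $\frac1N\sum_k\mathrm{TV}(\mathbb P_\omega,\mathbb P_{\omega^k})\le\frac12$.

Since $\phi_o=0$, the output $\hat x_o$ equals its local version, and so it is a fixed function of the local history. Put $Y_k=\sqrt N\hat x_o^{(k)}$ and $\Gamma=\inf(\ell^++\ell^-)$. As $\ell^\pm\ge0$,
\[
\EX_\omega\ell^{\omega_k}(Y_k)+\EX_{\omega^k}\ell^{-\omega_k}(Y_k)\ge\Gamma\big(1-\mathrm{TV}(\mathbb P_\omega,\mathbb P_{\omega^k})\big).
\]
Average over $k$ and $\omega$, and use \eqref{loss}. On some instance the expected loss at node $o$ is at least $\Gamma/4>\ep$. This proves the lemma.

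For the variant used in Theorem \ref{nonconvex}, the quantity $\frac1n\sum_i(f_i^\omega(0)-\inf f_i^\omega)$ is again an average of the planar ones. Moreover,
\[
\|\nabla f^\omega(x)\|^2\ge\frac1N\sum_k\big\|\nabla\psi^{\omega_k}\big(\sqrt Nx^{(k)}\big)\big\|^2 .
\]
By Jensen's inequality, $\|\nabla f^\omega(x)\|$ is at least \eqref{loss} with $\ell^\pm=\|\nabla\psi^\pm\|$. The rest of the proof is unchanged.
\end{proof}

\end{document}
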